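# Weight-monodromy and direct images for semistable local systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when Hyodo–Kato cohomology satisfies weight-monodromy for local systems that come from the dual graph of a semistable curve. For semisimple monodromy with algebraic entries, purity on all finite covers and for all tensor powers is equivalent to the existence of a unitary Galois conjugate. Thus the analogue of Weil II fails for geometrically irreducible, pointwise pure semistable local systems. We also show that semistability itself is preserved by proper log smooth direct images.

## 1. Introduction

Let $p$ be a prime and $K$ a finite extension of $\mathbf Q_p$ with residue field $k$. For a proper semistable formal scheme $X$ over $\mathcal O_K$ and a semistable local system $\mathbb L$ with $F$-isocrystal $\mathcal E$, Du–Moon–Shimizu [DMS, Thm. 1.1] prove that $H^i(X_{\overline K},\mathbb L)[1/p]$ is semistable and that
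$$D_{\rm st}\big(H^i(X_{\overline K},\mathbb L)[1/p]\big)\cong H^i_{\rm HK}(X_0,\mathcal E)\tag{1.1}$$
as $(\phi,N)$-modules. See also [DDY].

Over a finite field, Deligne [De] shows that pointwise pure coefficients on a smooth proper variety have pure cohomology. The isomorphism (1.1) raises the same question over $K$, with purity taken in the sense of the weight-monodromy conjecture. We answer it for the local systems that come from the topology of $X_0$.

Let $X$ be a split strictly semistable proper curve, and let $\Gamma$ be the fundamental group of its dual graph. For $E/\mathbf Q_p$ finite, a representation $\rho\colon\Gamma\to{\rm GL}_r(\mathcal O_E)$ defines a semistable local system $\mathbb L_\rho$. Its classical stalks are trivial Galois representations, so it is pointwise pure of weight zero.

**Theorem 1.1** (§4). *Assume that $\rho$ is semisimple over $E$, with entries in a number field $F\subset E$. The following are equivalent.*

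1. *For every finite extension $K'/K$, every finite map $Y\to X_{K'}$ from a smooth proper curve, and every $n\ge1$, the representation $H^1(Y_{\overline K},\mathbb L_\rho^{\otimes n})[1/p]$ is pure of weight one.*
2. *There is an embedding $\iota\colon F\to\mathbf C$ such that $\iota\rho$ preserves a positive definite Hermitian form.*

Condition (1) is purely $p$-adic, while (2) is archimedean. The implication (2)⇒(1) is the familiar argument that positivity gives purity, as in [dS] and [SaM]. The new implication is the converse. The closest earlier result known to us is due to Chiarellotto–Coleman–Di Proietto–Iovita [CCDI]. They use the description of $N$ in [CI] to show that the invariant cycle theorem can fail for unipotent coefficients. Theorem 1.1 concerns semisimple coefficients and gives the exact obstruction.

**Example 1.2** (Example 2.3). There is a genus two curve over $\mathbf Q_p$ with a rank one $\mathbb L_\rho$ whose $H^1$ is crystalline with Frobenius eigenvalues $1$ and $p$.

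**Direct images.** Semistability behaves better than purity.

**Theorem 1.3** (§5). *Let $S$ be a semistable formal scheme over $\mathcal O_K$, let $f\colon\mathcal X\to S_K$ be proper and smooth, and let $\mathbb L$ be a $\mathbf Z_p$-local system on $\mathcal X$. Suppose that over a dense open $U\subset S$, smooth over $\mathcal O_K$, the map $f$ has a proper log smooth model $X\to U$ such that $X$ is strictly semistable and $\mathbb L|_{X_K}$ is semistable.*

*Then $R^if_*\mathbb L/{\rm torsion}$ is semistable on all of $S_K$. At each closed point of $U_0$, the fibre of its $F$-isocrystal is the Hyodo–Kato cohomology, with coefficients, of the corresponding fibre of $X_0\to U_0$.*

Guo–Yang [GY] derive a relative semistable comparison from their pointwise criterion. We follow that strategy with (1.1) as input.

**Scope.** These results do not settle the weight-monodromy conjecture for varieties. Theorem 1.1 treats only coefficients coming from the dual graph, and Theorem 1.3 is a short deduction from the cited theorems.

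**Idea of the proof.** Purity fails if the dual graph carries a harmonic section that is not horizontal (§2). If (2) fails, some tensor power of $\rho$ has an eigenvalue $\alpha$ with no conjugate on the unit circle (§3). For large $b$, all conjugates of $\alpha^b+\alpha^{-b}$ are large, so this number satisfies a rational equation with a dominant constant term. We turn the equation into the harmonicity condition on a finite cover (§4).

**Notation and conventions.** Semistable formal schemes and local systems are as in [DMS]. *Strictly* semistable means that the components of the special fibre are also smooth. A curve is *split* if its components are geometrically irreducible and its nodes are rational. Tensor powers are taken over $\mathcal O_E$.

A semistable representation with Frobenius weights in $\{0,1,2\}$ is *pure of weight one* if $N$ maps the weight $2$ part of $D_{\rm st}$ isomorphically onto the weight $0$ part. This is insensitive to finite extensions of $K$, so it also makes sense for potentially semistable representations.

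## 2. Hyodo–Kato cohomology and harmonic sections

In this section we express the monodromy operator in terms of the dual graph.

**Set-up 2.1.** Let $X$ be a split strictly semistable proper curve with dual graph $\mathcal G$. An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and reverse $\bar e$. Write $v(x)$ for the valence of a vertex $x$.

A local system $W$ of $E$-vector spaces on $\mathcal G$ consists of spaces $W_x$ and isomorphisms $e\colon W_{t(e)}\to W_{o(e)}$, with $\bar e$ inverse to $e$. Put $C^0=\bigoplus_xW_x$. Let $C^1$ be the space of families $c(e)\in W_{o(e)}$ with $c(e)=-e\,c(\bar e)$. Define
$$d\varphi(e)=e\,\varphi(t(e))-\varphi(o(e)),\qquad \partial c(x)=\sum_{o(e)=x}c(e).$$
We call $\varphi\in C^0$ *harmonic* if $\partial d\varphi=0$, and *horizontal* if $d\varphi=0$.

If $W$ comes from $\rho\colon\Gamma\to{\rm GL}_r(\mathcal O_E)$, descent along the universal topological covering of the Berkovich curve $X_K$ defines $\mathbb L_\rho$. The same covering makes $W$ a Zariski locally constant sheaf on $X_0$. The local system $\mathbb L_\rho$ is associated with the unit-root $F$-isocrystal $W\otimes_{\mathbf Q_p}\mathcal O$, so it is semistable.

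**Proposition 2.2.** *The representation $H^1(X_{\overline K},\mathbb L_\rho)[1/p]$ is pure of weight one if and only if*
$$\ker\partial\longrightarrow C^1/dC^0\tag{2.1}$$
*is bijective. In particular, it is not pure if some harmonic section is not horizontal.*

*Proof.* By (1.1) we must compute $H^1_{\rm HK}(X_0,W\otimes\mathcal O)$. Up to a nonzero scalar, the operator $N$ of [DMS] is given by the Hyodo–Kato construction [DMS, §6.8].

For constant coefficients, cohomology with $\phi$ and $N$ is computed by Mokrane's weight-filtered complex of Zariski sheaves [Mo, §3], [Na]. For our coefficients we tensor this complex with the locally constant sheaf $W$. After extension of scalars to $W(k)[1/p]$, the three rows of the weight spectral sequence are:

- weight $0$: $\;C^0\xrightarrow{d}C^1$, in degrees $0,1$;
- weight $1$: $\;\bigoplus_xW_x\otimes H^1_{\rm cris}(X_x)$, in degree $1$;
- weight $2$: $\;C^1(-1)\xrightarrow{\partial}C^0(-1)$, in degrees $1,2$.

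Here $X_x$ is the component indexed by $x$. The rows have distinct weights, so the sequence degenerates at $E_2$. Up to sign, $N$ is induced by the identity of $C^1$. This gives (2.1), in agreement with the residue formula of [CI]. ∎

**Example 2.3.** Let $\mathcal G$ consist of two cycles of length $p^2$, through vertices $x$ and $x'$ respectively, and a path of length $2(1+p)$ from $x$ to $x'$. Smoothing the corresponding union of projective lines over $\mathbf F_p$ gives a regular semistable curve of genus two over $\mathbf Z_p$. Let $W$ have rank one and holonomy $\alpha=1+p$ around each cycle.

Set $\varphi(x)=1$ and $\varphi(x')=-1$, and interpolate linearly along the path and along the cycles cut open at $x$ and $x'$. Then
$$\partial d\varphi(x)=\frac{\alpha+\alpha^{-1}-2}{p^2}-\frac{2}{2(1+p)}=0,$$
and likewise at $x'$. So $\varphi$ is harmonic and not horizontal. Both sides of (2.1) have dimension one, hence $N=0$.

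## 3. Eigenvalues with no unitary conjugate

The first lemma produces one element that is non-elliptic at all archimedean places. Its use of a finite set of multipliers follows Abels–Margulis–Soifer [AMS].

**Lemma 3.1.** *Let $F$ be a number field and $\rho\colon\Gamma\to{\rm GL}_r(F)$ a semisimple representation. Assume that $\iota\rho(\Gamma)$ is unbounded for every $\iota\colon F\to\mathbf C$. Then there are $g\in\Gamma$, an integer $m\ge1$ and an eigenvalue $\alpha$ of $\rho(g)^{\otimes m}$ with no conjugate of absolute value one.*

*Proof.* Let $\iota_1,\dots,\iota_s$ be the embeddings. Replace $\Gamma$ by a normal subgroup of finite index whose Zariski closure $H$ in $\prod_i{\rm GL}_r(\mathbf C)$ is connected. Each $\iota_i\rho$ remains semisimple and unbounded, so it has an unbounded irreducible summand $\sigma_i$.

Write ${\rm sp}$ for the spectral radius. For each $i$ there is $g_i\in\Gamma$ with ${\rm sp}\,\sigma_i(g_i)>1$. Indeed, otherwise all traces of $\sigma_i$ are bounded. By Burnside's theorem $\sigma_i(\Gamma)$ spans the matrix algebra, and the trace form is nondegenerate, so $\sigma_i(\Gamma)$ would be bounded. We can therefore choose positive integers $n_j$ such that
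$$\lambda_i=\sum_jn_j\log{\rm sp}\,\sigma_i(g_j)\ne0\quad\text{for all }i.$$

Let $A_{ij}$, for $1\le i,j\le s$, be nonzero endomorphisms of the space of $\sigma_i$. By Burnside's theorem, each function
$$T_i(f_1,\dots,f_s)={\rm tr}\big(A_{i1}\sigma_i(f_1)\cdots A_{is}\sigma_i(f_s)\big)$$
is nonzero on the irreducible variety $H^s$. Hence some $f\in\Gamma^s$ makes all the $T_i$ nonzero. By compactness of unit spheres, there are a finite set $\Phi\subset\Gamma^s$ and $c>0$ with the following property: for every choice of the $A_{ij}$, some $f\in\Phi$ satisfies
$$|T_i(f)|\ge c\prod_j\|A_{ij}\|\quad\text{for all }i.$$

Apply this to $A_{ij}=\sigma_i(g_j)^{bn_j}$, and put $g=g_1^{bn_1}f_1\cdots g_s^{bn_s}f_s$. The spectral radius lies between $|{\rm tr}|/r$ and the operator norm. Gelfand's formula therefore gives
$$\log{\rm sp}\,\sigma_i(g)=b\lambda_i+o(b),$$
which is nonzero for all $i$ when $b$ is large.

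Fix such a $g$, and let $\alpha_1,\dots,\alpha_r$ be the eigenvalues of $\rho(g)$. For each complex embedding $\tau$ of $F(\alpha_1,\dots,\alpha_r)$, the vector $(\log|\tau\alpha_j|)_j$ is nonzero. Choose positive integers $m_j$ with $\sum_jm_j\log|\tau\alpha_j|\neq0$ for every $\tau$. Take $m=\sum m_j$ and $\alpha=\prod\alpha_j^{m_j}$. ∎

**Lemma 3.2.** *Let $\alpha\ne0$ be algebraic of degree $M$, with no conjugate of absolute value one. For all large $b$ there are $a_1(b),\dots,a_M(b)\in\mathbf Q$, tending to $0$ in $\mathbf R$ as $b\to\infty$, such that*
$$\sum_{n=1}^Ma_n(b)\,(\alpha^{bn}+\alpha^{-bn})=1.$$

*Proof.* Put $t=\alpha^b+\alpha^{-b}$. For every embedding $\tau$ of $\mathbf Q(\alpha)$ we have $|\tau t|\to\infty$. So the rational polynomial
$$\prod_\tau(1-T/\tau t)=1-\sum_{j=1}^Mc_jT^j$$
has coefficients $c_j\to0$, and it vanishes at $t$. Expanding the powers of $t$ gives
$$1=a_0+\sum_{n=1}^Ma_n(\alpha^{bn}+\alpha^{-bn})$$
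with rational $a_0,\dots,a_M\to0$. Subtract $a_0$ and divide by $1-a_0$. ∎

## 4. Covers with non-pure cohomology

Keep Set-up 2.1. We first show that graph covers of a simple kind come from covers of curves, and then construct one with a harmonic section.

**Definition 4.1.** A *balanced cover* is a morphism of finite graphs $\mathcal G'\to\mathcal G$, sending edges to edges, together with positive integers $\delta(x')$ for the vertices of $\mathcal G'$. We require that for each $x'$ and each edge $e$ starting at its image, exactly $\delta(x')$ edges starting at $x'$ lie over $e$.

**Lemma 4.2.** *After an unramified extension of $K$, every balanced cover is induced by a finite morphism $X'\to X$ of split strictly semistable curves.*

*Proof.* Work over $\bar k$. For $x'$ over $x$, choose a connected separable cover of smooth curves $X'_{x'}\to X_x$ of degree $\delta(x')$ that is unramified over the nodes. It exists by weak approximation: take a polynomial that is Eisenstein at one auxiliary point and has separable reduction at the nodes.

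Label the points over the node $e$ by the edges from $x'$ over $e$, and glue according to $\mathcal G'$. This gives a finite flat map $X_0'\to X_0$ which is étale outside finitely many smooth points. It is defined and split over a finite extension of $k$.

The cotangent complex $L_{X_0'/X_0}$ is perfect of amplitude $[-1,0]$ and has finite support. Hence ${\rm Ext}^2(L_{X_0'/X_0},\mathcal O)=0$. By [Il, III.2.1], the cover lifts to a compatible system of finite flat covers of the reductions of $X$ modulo powers of a uniformizer. These algebraize by Grothendieck's existence theorem. The resulting curve $X'$ is étale over $X$ near the nodes and smooth over $\mathcal O_K$ elsewhere. ∎

**Proposition 4.3.** *Suppose that the holonomy of $W$ around a closed path $g$ has an algebraic eigenvalue $\alpha\in E$ with no conjugate of absolute value one. For all large $b$, there is a balanced cover on which $W^{\otimes b}$ has a harmonic section that is not horizontal.*

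*Proof.* Let $g$ be based at $x_0$ and have length $l$. Since $\mathcal G$ has no loops, $l\geq2$. Let $M$ be the degree of $\alpha$ and put $\beta=\alpha^b$. Choose an eigenvector $w\in W_{x_0}^{\otimes b}$ with eigenvalue $\beta$.

*Step 1: an equation with signed weights.* Let $\mathcal H$ be a union of $M$ cycles meeting in a single vertex $s_0$. Map it to $\mathcal G$ so that the $n$-th cycle, of length $nl$, runs along $g^n$. Give the first edge of the $n$-th cycle a weight $\epsilon_n\in\mathbf Q$, and give all other edges weight $1$. Write $\mu(h)$ for the weight of an edge $h$, in either orientation. Put $\delta(s)=3$ for $s\ne s_0$, and write $v(s)$ for the valence of the image of $s$ in $\mathcal G$.

We will find rational numbers $|\epsilon_n|\le1$ and $\delta(s_0)\ge2M$, and a section $\psi$ on $\mathcal H$ with $\psi(s_0)=w$, such that
$$v(s)\,\delta(s)\,\psi(s)=\sum_{o(h)=s}\mu(h)\,h\,\psi(t(h))\quad\text{for all }s.\tag{4.1}$$

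Let $s_1,\dots,s_u$ be the vertices of the $n$-th cycle other than $s_0$, where $u=nl-1$. Consider the tridiagonal matrix with diagonal entries $3v(s_j)$ and adjacent entries $-1$. It is strictly diagonally dominant. Its inverse $P^{(n)}$ is symmetric, has positive rational entries, and does not depend on $b$.

Trivialize the local system along the cycle cut open at $s_0$. The boundary values are then $w$ and $\beta^nw$, and (4.1) holds at $s_1,\dots,s_u$ exactly when
$$\psi(s_j)=\big(\epsilon_nP^{(n)}_{j1}+\beta^nP^{(n)}_{ju}\big)w.$$
The $n$-th cycle contributes $\epsilon_n\psi(s_1)+\beta^{-n}\psi(s_u)$ to the right side of (4.1) at $s_0$. So the remaining equation is
$$v(s_0)\delta(s_0)=\sum_{n=1}^M\Big(\epsilon_n^2P^{(n)}_{11}+P^{(n)}_{uu}\Big)+\sum_{n=1}^M\epsilon_nP^{(n)}_{1u}\,(\beta^n+\beta^{-n}).\tag{4.2}$$

With $a_n(b)$ as in Lemma 3.2, take
$$\epsilon_n=2Mv(s_0)\,a_n(b)/P^{(n)}_{1u}.$$
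Then $|\epsilon_n|\le1$ for large $b$. The second sum in (4.2) equals $2Mv(s_0)$, and the first is a positive rational number. Hence (4.2) defines a rational number $\delta(s_0)\ge2M$.

*Step 2: removing the signs.* We use the doubling device that turns a diagonally dominant matrix into a graph Laplacian [Gr]. For $s\in\mathcal H$ and an edge $e$ starting at its image, put
$$r(s,e)=\delta(s)-\sum_{o(h)=s,\ h\mapsto e}|\mu(h)|.$$
By our choices, $r(s,e)\ge0$, and $r(s,e)\ge 1$ if $s\ne s_0$.

Define a graph $\mathcal G'$ with vertices $s^+,s^-$ for $s\in\mathcal H$ and $x^0$ for $x\in\mathcal G$. For now we allow rational edge multiplicities. Fix a large $D$. Over an edge $e$ from $x$ to $y$, place the following edges:

- for each $h\mapsto e$ from $s$ to $t$, multiplicity $|\mu(h)|$ between $s^\pm$ and $t^\pm$ if $\mu(h)\geq0$, and between $s^\pm$ and $t^\mp$ otherwise;
- multiplicity $r(s,e)$ between $s^\pm$ and $y^0$, for each $s\mapsto x$;
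- multiplicity $r(t,\bar e)$ between $t^\pm$ and $x^0$, for each $t\mapsto y$;
- between $x^0$ and $y^0$, the multiplicity that brings the total over $e$ to $D$.

Over each adjacent edge, the vertex $s^\pm$ has multiplicity $\delta(s)$, and $x^0$ has multiplicity $D-2\sum_{s\mapsto x}\delta(s)>0$. Multiplying all multiplicities by a common denominator therefore gives a balanced cover.

Put $\varphi(s^\pm)=\pm\psi(s)$ and $\varphi(x^0)=0$. Harmonicity at $s^\pm$ is (4.1). At $x^0$, the contributions of $t^+$ and $t^-$ cancel. So $\varphi$ is harmonic. The vertex $s_0^+$ is joined to $s_u^+$, which is joined to some $y^0$. Since $\varphi(s_0^+)\ne0=\varphi(y^0)$, the section $\varphi$ is not horizontal. ∎

*Proof of Theorem 1.1.* Assume (2). After a finite extension, $Y$ has a split strictly semistable model. Topological coverings pull back to topological coverings. Hence the pullback of $\mathbb L_\rho^{\otimes n}$ comes from a local system on the dual graph of $Y$ that is defined over $F$ and becomes unitary under $\iota$.

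Bijectivity of (2.1) can be checked after extending scalars along $\iota$. For the resulting positive definite Hermitian forms, $-\partial$ is adjoint to $d$. Thus $C^1=\ker\partial\oplus dC^0$, and Proposition 2.2 gives (1).

Assume that (2) fails. A bounded subgroup of ${\rm GL}_r(\mathbf C)$ preserves a positive definite Hermitian form, so every $\iota\rho(\Gamma)$ is unbounded. Take $g,m,\alpha$ from Lemma 3.1. Enlarging $E$ does not affect purity, so we may assume $\alpha\in E$. Apply Proposition 4.3 to $W=\rho^{\otimes m}$, and keep a connected component on which the harmonic section is not horizontal. Lemma 4.2 realizes this component by a finite cover $X'\to X$. By Proposition 2.2, the representation $H^1(X'_{\overline K},\mathbb L_\rho^{\otimes mb})[1/p]$ is not pure. ∎

**Corollary 4.4.** *Let $X$ be a projective strictly semistable scheme over $\mathcal O_K$ of positive relative dimension, with geometrically connected strata. Let $\rho$ be a representation of the fundamental group of its dual complex satisfying the hypotheses of Theorem 1.1. Then $\rho$ has a unitary conjugate if and only if $H^1(Y_{\overline K},\mathbb L_\rho^{\otimes n})[1/p]$ is pure for every $n\geq1$ and every smooth proper curve $Y$, over a finite extension of $K$, mapping to $X_K$.*

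*Proof.* If $\rho$ has a unitary conjugate, purity follows as above. For the converse, make an unramified extension and choose a complete intersection curve $Z\subset X$ transverse to all strata. By Bertini's theorem we may assume that $Z$ is split and strictly semistable and meets each component of $X_0$ in an irreducible curve. It meets every component of the double locus, so its dual graph has the same vertices as the dual complex and maps onto its $1$-skeleton. The induced map of fundamental groups is surjective. Apply Theorem 1.1 to $Z$. ∎

## 5. Direct images of semistable local systems

Besides (1.1), we use two results about a $\mathbf Z_p$-local system on the generic fibre of a semistable formal scheme.

- *Pointwise criterion* [GY, Thm. 1.1]. The local system is semistable if and only if its stalk at every classical point is a semistable representation.
- *Purity* [DLMS]. It is semistable if and only if it is semistable at the Shilov points attached to the components of the special fibre. In particular, semistability can be checked over a dense open formal subscheme.

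**Lemma 5.1.** *Let $X\to U$ be proper and log smooth, with $X$ strictly semistable and $U$ smooth over $\mathcal O_K$. For $y\in U(\mathcal O_{K'})$, the generic fibre of $X_y$ has a proper semistable model over $\mathcal O_{K'}$. If $K'/K$ is unramified, $X_y$ is such a model.*

*Proof.* Near a closed point $x$ of $X_0$, choose equations $T_1,\dots,T_m$ for the components through $x$, with product a uniformizer $\pi$. Let $D$ be the smooth stratum that they define. Let $y_1,\dots,y_a$ be étale coordinates on $U$.

By log smoothness, the $dy_j$ are independent in the fibre at $x$ of the logarithmic cotangent bundle. They lie in the subspace $\Omega_D\otimes k(x)$ of forms with zero residues. So they extend to étale coordinates $(y,z)$ on $D$. The map
$$X\longrightarrow{\rm Spf}\,\mathcal O_K\langle T,y,z\rangle/(T_1\cdots T_m-\pi)$$
is then étale at $x$. Hence $X_y$ is locally étale over ${\rm Spf}\,\mathcal O_{K'}\langle T,z\rangle/(T_1\cdots T_m-\pi)$. This proves the unramified case.

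In general, let $e$ be the ramification index of $K'/K$. The chart above is the toric chart of the standard simplex dilated by $e$. Order the components of $X_0$. The standard unimodular subdivisions of dilated ordered simplices are compatible with faces. They therefore define a proper toroidal modification of $X_y$ that is semistable and has the same generic fibre; see [KKMS, Ch. II–III] and compare [SaT, Lem. 1.11]. ∎

*Proof of Theorem 1.3.* By [SW, Thm. 10.5.1], the sheaf $R^if_*\mathbb L$ is lisse. Let $\mathbb M$ be its torsion-free quotient. At a classical point $y\in U_K$, its rational stalk is $H^i(\mathcal X_{\bar y},\mathbb L)[1/p]$.

By the pointwise criterion, $\mathbb L$ is semistable at all classical points of $\mathcal X_y$. By the same criterion, it is semistable for the model given by Lemma 5.1. Then (1.1) shows that $\mathbb M_y$ is semistable over the residue field of $y$. A third use of the criterion shows that $\mathbb M|_{U_K}$ is semistable, and purity shows that $\mathbb M$ is semistable on $S_K$.

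Finally, lift a closed point $y_0\in U_0$ to a point $y$ over an unramified extension. Association is compatible with pullback, so the fibre at $y_0$ of the $F$-isocrystal of $\mathbb M$ is $D_{\rm st}(\mathbb M_y[1/p])$. Applying (1.1) to the semistable formal scheme $X_y$ identifies this fibre with $H^i_{\rm HK}(X_{y_0},\mathcal E|_{X_{y_0}})$. ∎

**Remark 5.2.** Generic log smoothness cannot be omitted. The $p$-th power map of the formal torus is finite étale on generic fibres. The stalk of the direct image of $\mathbf Z_p$ at $1+\pi$ has finite image and is ramified, so it is not semistable.
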